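\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\cY{\mathcal{Y}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Arcs, higher difficulties and the $K$-order]
{Arcs, higher difficulties and a descending chain condition for the $K$-order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Every step of the Minimal Model Program increases log discrepancies, and
the termination problem asks why this cannot go on forever. In this paper we
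use spaces of arcs to turn this increase into the decrease of finitely many
integers. For a class of singularities in arbitrary dimension we deduce a
statement stronger than termination.

The study of minimal log discrepancies through arcs is due to Ein,
Musta\c{t}\v{a} and Yasuda \cite{EMY}, who proved Inversion of Adjunction
and semicontinuity on smooth varieties. Semicontinuity has now been
established in general by Landi \cite{La} and Liu \cite{Li}, and it implies
Inversion of Adjunction for dlt pairs \cite{GNS}. By a theorem of Shokurov
\cite{Sh2}, termination of flips would follow from the ascending chain
condition for minimal log discrepancies, which is open. Termination is
known for klt pairs with big boundary (\cite{Ha}, see also \cite{HQZ}),
in dimension four \cite{OAI}, and for sequences starting from a
$\QQ$-factorial Gorenstein terminal variety of dimension at most six
\cite{Ji}.

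We work with the $K$-order of Wang \cite{Wa} and Kawamata \cite{Ka2}.
For birational projective klt pairs, $(X,B)\geq(X',B')$ means that the
pull-back of $K_X+B$ to a common resolution is at least that of
$K_{X'}+B'$. The pairs are \emph{crepant} if the pull-backs are equal.
Flips and divisorial contractions give strict inequalities, and flops are
crepant.

Say that $(X,B)$ is \emph{of orbifold type} if it has a log resolution by
an orbifold on which the crepant boundary is effective
(see Definition~\ref{def_orb}). Examples are varieties with quotient
singularities, varieties with a crepant resolution, and toric klt pairs.
Our main result is the following descending chain condition.

\begin{theorem}\label{main}
Let $(X_0,B_0)\geq(X_1,B_1)\geq\cdots$ be projective klt pairs of any
dimension, and suppose that $NB_i$ is integral for some positive integer $N$
and all $i$. If infinitely many of the pairs are of orbifold type, then
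$(X_i,B_i)$ and $(X_{i+1},B_{i+1})$ are crepant for all $i\gg0$.
\end{theorem}

\begin{corollary}\label{cor_main}
Consider a sequence of flips, flops and divisorial contractions starting
from a projective klt pair with rational boundary. If it passes infinitely
often through pairs of orbifold type, then it contains only finitely many
flips and divisorial contractions.
\end{corollary}

For a sequence of flips all of whose members have quotient singularities,
termination was known by combining \cite{Sh2} with \cite{Bo}, \cite{Na} and
\cite{NS}. That argument needs control of the singularities at every step.
It also counts cycles in a way that a flop can undo. In Theorem~\ref{main}
the intermediate pairs may have arbitrary klt singularities, and the maps
need not be extremal. The proof uses neither semicontinuity nor an
ascending chain condition.

The tool is a family of integers $d_\alpha(X,B)$, for $\alpha\in\RR$,
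obtained by truncating a motivic integral. They extend Shokurov's difficulty
\cite{Sh1}, in the spirit of the weighted difficulties of \cite{AHK}.
Together with the theorem of Landi and Liu, they give the following
statement, with no restriction on the klt singularities.

\begin{theorem}\label{lex0}
Let $(X,B)$ be a projective klt pair of dimension $n$, with $NB$ integral.
The vector
$$\bigl(d_{1/N}(X,B),\,d_{2/N}(X,B),\ldots,d_n(X,B)\bigr)\in\ZZ^{nN}$$
is the same for crepant pairs, and it decreases strictly in the
lexicographic order under every flip and every divisorial contraction.
\end{theorem}

These results fall short of termination in general. There is no reason for
a flip to preserve orbifold type. Theorem~\ref{lex0} makes termination of a
given sequence equivalent to a lower bound for finitely many $d_\alpha$
along it, and we do not prove such a bound for arbitrary singularities.

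The integral we use is Batyrev's stringy invariant \cite{Ba}. The idea of
approaching termination through a descending chain condition for stringy
invariants is due to Takahashi \cite{Ta}; see also \cite{BG}. To compute the
integral on an orbifold we rely on Yasuda's theory \cite{Ya}.

The paper is organized as follows. The first section fixes the terminology.
In the second we define the difficulties, describe how they change, and
compute them on orbifolds. Theorem~\ref{main} is proved in the third
section, and Theorem~\ref{lex0} in the last one.

\section{Log discrepancies and the $K$-order}

We work over $\CC$. A \emph{pair} $(X,B)$ consists of a normal projective
variety $X$ and an effective $\QQ$-divisor $B$ such that $K_X+B$ is
$\QQ$-Cartier. All pairs are klt. Pairs that are compared are models of one
function field, of transcendence degree $n$. We refer to \cite{KM} for the
basic facts.

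By a \emph{valuation} we mean one of the form $w=m\cdot\ord_E$, where $E$ is
a prime divisor over $X$ and $m$ is a positive integer. Its log discrepancy
is $A_{X,B}(w)=m\cdot a(E;X,B)>0$, where $a(E;X,B)$ is the log discrepancy of
$E$. If $r(K_X+B)$ is Cartier, then $A_{X,B}$ takes values in $\frac1r\ZZ$.
Only finitely many $E$ satisfy $a(E;X,B)<1$ \cite[Proposition~2.36]{KM}.

We have $(X,B)\geq(X',B')$ if and only if $A_{X,B}\leq A_{X',B'}$, and the
pairs are crepant if and only if these functions are equal.

\begin{definition}
An inequality $(X,B)\geq(X',B')$ \emph{crosses} $\alpha\in\RR$ if there is a
valuation $w$ with
$$A_{X,B}(w)\leq\alpha<A_{X',B'}(w).$$
\end{definition}

No $\alpha\leq0$ is ever crossed. A composite of inequalities crosses
$\alpha$ if and only if one of its steps does.

A variety $Y$ with quotient singularities is $\QQ$-factorial. It is the
coarse space of a unique smooth Deligne--Mumford stack $\cY$ such that
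$\cY\to Y$ is an isomorphism in codimension one \cite{Vi}.

\begin{definition}\label{def_orb}
An \emph{orbifold pair} is a pair $(Y,\Delta)$ with
$\Delta=\sum_{j=1}^s(1-a_j)E_j$ and $0<a_j<1$, where $Y$ has quotient
singularities and the prime divisors $E_j$ correspond to smooth divisors
$\cE_j\subset\cY$ with normal crossings.

A pair $(X,B)$ is \emph{of orbifold type} if there are an orbifold pair
$(Y,\Delta)$ and a birational morphism $\pi:Y\to X$ such that
$K_Y+\Delta=\pi^*(K_X+B)$.
\end{definition}

For an orbifold pair, $(Y,\sum_jb_jE_j)$ is klt for every
$b\in[0,1)^s$.

\begin{remark}
The exceptional divisors of $\pi$ may appear in $\Delta$ with any
coefficients. For instance, suppose that the singularities of $X$ are cones
over Fano manifolds $V$ with polarizations $L$, where $-K_V\sim_{\QQ}aL$
and $0<a\leq1$. Resolving a vertex by the total space of $L^{-1}$ gives the
coefficient $1-a$. Thus $(X,0)$ is of orbifold type.
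\end{remark}

\section{Difficulties and arcs}

Let $Z$ be a reduced scheme of finite type and pure dimension $d$. Let
$e_p(Z)$ be the coefficient of $(uv)^p$ in its Hodge--Deligne polynomial, and
put
$$c_Z(q)=\sum_{p=0}^d e_{d-p}(Z)\,q^p,\qquad c_\emptyset(q)=0.$$
The constant term of $c_Z$ is the number of irreducible components of $Z$.
If $Z$ is projective with quotient singularities, then its cohomology is pure
and satisfies Poincar\'e duality, so
\begin{equation}\label{pure}
c_Z(q)=\sum_ph^{p,p}(Z)\,q^p.
\end{equation}

Let $(X,B)$ be a pair and $\rho:W\to X$ a log resolution. Write
$$\rho^*(K_X+B)=K_W+\sum_{j=1}^t(1-a_j)D_j,$$
where $\sum_jD_j$ has simple normal crossings and all $a_j>0$. For
$\nu\in\NN^t$, let $|\nu|$ be the number of nonzero entries of $\nu$, and let
$D_\nu^\circ=\bigcap_{\nu_j>0}D_j\setminus\bigcup_{\nu_j=0}D_j$. We put
\begin{equation}\label{series}
S(X,B)=\sum_{\nu\in\NN^t}c_{D_\nu^\circ}(q)\,(1-q)^{|\nu|}\,q^{a\cdot\nu}.
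\end{equation}
The term indexed by $\nu$ comes from the arcs on $W$ with contact order
$\nu_j$ along each $D_j$, as in the proof of \cite[Theorem~2.3]{EMY}.
With $q=(uv)^{-1}$, the series $S(X,B)$ is $q^n$ times the part of the
stringy $E$-function of $(X,B)$ that involves only powers of $uv$. By the
Change of Variable formula it does not depend on $W$ \cite{Ba}. In
particular, crepant pairs have the same series.

\begin{definition}
For $\alpha\in\RR$, the \emph{difficulty} $d_\alpha(X,B)\in\ZZ$ is the sum of
the coefficients in $S(X,B)$ of all $q^\gamma$ with $\gamma\leq\alpha$.
\end{definition}

\begin{remark}
Suppose that $X$ is terminal, that $B=0$, and that $D_1,\ldots,D_t$ are the
exceptional divisors of $\rho$. For $1\leq\alpha<2$ we get
$$d_\alpha(X,0)=1+h^{1,1}(W)-t+\#\{j\mid a_j\leq\alpha\}.$$
When $\alpha$ is close to $2$, the last term is Shokurov's difficulty.
\end{remark}

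There are usually infinitely many valuations of log discrepancy at most
$\alpha$. The next proposition shows that $d_\alpha$ nevertheless behaves like
their number.

\begin{proposition}\label{crossing}
Suppose that $(X,B)\geq(X',B')$ crosses none of the numbers $\alpha-k$, where
$k$ is a positive integer. Then $d_\alpha(X,B)\geq d_\alpha(X',B')$, and the
inequality is strict if and only if $\alpha$ is crossed.
\end{proposition}

\begin{proof}
We compute both series on a common log resolution $W$, using the same divisor
$\sum_jD_j$. Let $a_j\leq a'_j$ be the log discrepancies of $D_j$ for the two
pairs. Say that $\nu$ crosses $\gamma$ if $D_\nu^\circ\neq\emptyset$ and
$a\cdot\nu\leq\gamma<a'\cdot\nu$. In this case $\nu\neq0$, and the monomial
valuation with weights $\nu$ along a component of $D_\nu^\circ$ has log
discrepancies $a\cdot\nu$ and $a'\cdot\nu$. Hence the given inequality
crosses $\gamma$.

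Write $c_{D_\nu^\circ}(q)(1-q)^{|\nu|}=\sum_{k\geq0}c_{\nu,k}q^k$. By
(\ref{series}), the difference $d_\alpha(X,B)-d_\alpha(X',B')$ is the sum of
the $c_{\nu,k}$ such that $\nu$ crosses $\alpha-k$. By hypothesis only $k=0$
occurs. As $c_{\nu,0}$ is the number of components of $D_\nu^\circ$, the
difference is nonnegative. It is positive if and only if some $\nu$ crosses
$\alpha$.

It remains to find such a $\nu$ when
$A_{X,B}(w)\leq\alpha<A_{X',B'}(w)$ for some valuation $w$. Put
$\nu_j=w(D_j)$, so that $D_\nu^\circ$ contains the generic point of the center
of $w$. Let $k$ be the log discrepancy of $w$ with respect to
$K_W+\sum_jD_j$. This is a nonnegative integer, and
$$A_{X,B}(w)=a\cdot\nu+k,\qquad A_{X',B'}(w)=a'\cdot\nu+k.$$
Thus $\nu$ crosses $\alpha-k$, which forces $k=0$.
\end{proof}

\begin{corollary}\label{first}
Let $(X,B)\geq(X',B')$, and let $r$ be a positive integer. Suppose that some
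element of $\frac1r\ZZ$ is crossed, and let $\alpha$ be the smallest one. Then
$d_\alpha(X,B)>d_\alpha(X',B')$, while $d_\gamma(X,B)=d_\gamma(X',B')$ for
all $\gamma\in\frac1r\ZZ$ with $\gamma<\alpha$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{crossing} to $\alpha$ and to each $\gamma$.
\end{proof}

\smallskip

We now compute the series of an orbifold pair $(Y,\Delta)$, with the notation
of Definition~\ref{def_orb}. A \emph{sector} is a connected component $\cV$
of the inertia stack of $\cY$. Its points are pairs $(y,g)$, where $y$ is a
point of $\cY$ and $g$ lies in the stabilizer of $y$.

On a chart at $y$, choose coordinates $x_1,\ldots,x_n$ such that
$g^*x_l=e^{2\pi i\theta_l}x_l$ with $0\leq\theta_l<1$, and such that the
$\cE_j$ through $y$ are coordinate hyperplanes. We put
$\age(\cV)=\sum_l\theta_l$. For each $j$ there are two possibilities.
\begin{itemize}
\item The sector $\cV$ maps into $\cE_j$. Then the equation of $\cE_j$ has a
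constant weight $\theta_j(\cV)>0$.
\item The inverse image of $\cE_j$ in $\cV$ is a smooth divisor, possibly
empty. Then we put $\theta_j(\cV)=0$.
\end{itemize}
The divisors of the second kind have normal crossings on $\cV$. We define
$$\beta(\cV)=\age(\cV)-\sum_j(1-a_j)\theta_j(\cV),$$
and note that $0\leq\beta(\cV)\leq n$.

For $I\subseteq\{1,\ldots,s\}$, let $V_I$ be the coarse space of the inverse
image in $\cV$ of $\bigcap_{j\in I}\cE_j$. It is projective and
equidimensional, with quotient singularities. It is empty if $|I|>n$.

\begin{proposition}\label{formula}
With the above notation, we have
$$S(Y,\Delta)=\sum_{\cV,I,p}h^{p,p}(V_I)\,q^{\beta(\cV)+p}
\prod_{j\in I}\frac{q^{a_j}-q}{1-q^{a_j}}.$$
\end{proposition}

\begin{proof}
We use the Change of Variable formula for smooth Deligne--Mumford stacks
\cite{Ya}; for global quotients see also \cite{Ba}. It says that the stringy
invariant of $(Y,\Delta)$ equals an integral over the twisted arcs of $\cY$.
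In our normalization it reads as follows. The twisted arcs over a sector $\cV$
are given locally by $x_l\in t^{\theta_l}\CC[[t]]$. They have total measure
$c_{V_\emptyset}(q)$. The series $S(Y,\Delta)$ is the sum over all sectors of
the integrals of $q^{\age(\cV)-\ord_\Delta}$.

Fix $\cV$, and put $u_j=(q^{a_j}-q)/(1-q^{a_j})$. We stratify the twisted arcs
by their orders along the $\cE_j$. The stabilizers act on the leading
coefficient of the equation of each $\cE_j$ by a character, so the strata have
the same measures as for arcs on a smooth variety.

If $\theta_j=\theta_j(\cV)>0$, the order along $\cE_j$ is $\theta_j+m$ with
$m\geq0$. This condition multiplies the measure by $(1-q)q^m$. Summing over $m$
gives the factor
$$\sum_{m\geq0}(1-q)q^{m-(1-a_j)(\theta_j+m)}=q^{-(1-a_j)\theta_j}(1+u_j).$$

Let now $I$ run over the sets of indices $j$ with $\theta_j(\cV)=0$, and let
$V_I^\circ\subseteq V_I$ be the corresponding open strata. As in
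(\ref{series}), these indices contribute
$$\sum_Ic_{V_I^\circ}(q)\prod_{j\in I}\frac{(1-q)q^{a_j}}{1-q^{a_j}}
=\sum_Ic_{V_I^\circ}(q)\prod_{j\in I}(u_j+q)
=\sum_Ic_{V_I}(q)\prod_{j\in I}u_j.$$
For the last equality we used
$c_{V_I}=\sum_{I'\supseteq I}q^{|I'|-|I|}c_{V_{I'}^\circ}$. We multiply all
these factors by $q^{\age(\cV)}$, expand the product of the $1+u_j$, and apply
(\ref{pure}).
\end{proof}

We will need to know that certain exponents in this formula are log
discrepancies.

\begin{lemma}\label{values}
If $V_I\neq\emptyset$ and $m\in\NN^I$, then
$\beta(\cV)+\sum_{j\in I}m_ja_j$ is either $0$ or of the form
$A_{Y,\Delta}(w)$ for a valuation $w$.
\end{lemma}

\begin{proof}
Take a point $(y,g)$ of $V_I$, and coordinates on a chart as above. Give $x_l$
the weight $\theta_l+m_j$ if it defines $\cE_j$ for some $j\in I$, and the
weight $\theta_l$ otherwise. If all weights vanish, then the number in the
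statement is $0$.

Otherwise, that number is the log discrepancy of the monomial valuation with
these weights, with respect to the pull-back of $\Delta$. The chart is \'etale
over $Y$ in codimension one. The restriction $w$ to $\CC(Y)$ is therefore a
rational multiple of some $\ord_E$, with the same log discrepancy (see the proof
of \cite[Proposition~5.20]{KM}). Functions on $Y$ are $g$-invariant, and every
$g$-invariant monomial has integral weight. Hence $w$ takes integer values.
\end{proof}

\section{The descending chain condition}

The terms in Proposition~\ref{formula} have coefficients of both signs, but
each of them starts with a positive one. We use this to bound the difficulties
by induction on $\alpha$. In the next statement, no assumption is made on the
denominators of the coefficients.

\begin{proposition}\label{finite}
Let $(Y_0,\Delta_0)\geq(Y_1,\Delta_1)\geq\cdots$ be orbifold pairs.
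\begin{enumerate}
\item[(i)] Every $\alpha\in\RR$ is crossed by only finitely many steps.
\item[(ii)] There is a positive integer $R$ such that, for infinitely many $i$,
the divisor $RD$ is Cartier for every Weil divisor $D$ on $Y_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to prove both assertions for a subsequence. Write
$A_i=A_{Y_i,\Delta_i}$. Every component $E$ of $\Delta_i$ satisfies
$A_0(\ord_E)\leq A_i(\ord_E)<1$, so it belongs to a finite set independent of
$i$. We may thus assume that
$$\Delta_i=\sum_{j=1}^s(1-a_{ij})E_j,$$
with the same $E_1,\ldots,E_s$ for all $i$. For each $j$, the sequence $a_{ij}$
is nondecreasing, with limit $\bar a_j\leq1$. Let $J_0=\{j\mid\bar a_j=1\}$. Fix
$0<\delta\leq1$ such that $\delta\leq a_{0j}$ for all $j$, and
$\delta\leq1-\bar a_j$ for all $j\notin J_0$.

Proposition~\ref{formula} writes $S(Y_i,\Delta_i)$ as a sum over triples
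$(\cV,I,p)$. Let $S_i'$ be the sum of the terms with $I\cap J_0=\emptyset$, and
let $S_i''$ be the sum of the others. The first exponent of the term indexed by
$(\cV,I,p)$ is
$$\lambda(\cV,I,p)=\beta(\cV)+p+\sum_{j\in I}a_{ij}\geq0.$$
Let $M_i(\alpha)\geq0$ be the sum of the numbers $h^{p,p}(V_I)$ over the triples
with $I\cap J_0=\emptyset$ and $\lambda(\cV,I,p)\leq\alpha$. We claim that for
every $\alpha\in\RR$:
\begin{quote}
$(*)_\alpha$\quad the sequence $M_i(\alpha)$ is bounded, and only finitely many
steps cross $\alpha$.
\end{quote}
This is clear if $\alpha<0$. It is therefore enough to prove it for
$\alpha\geq0$, assuming $(*)_\gamma$ for all $\gamma\leq\alpha-\delta$. Under
this assumption there is $i_0$ such that no step after $i_0$ crosses any
$\alpha-k$, with $k$ a positive integer.

\smallskip
\emph{Step 1. For $i\gg0$, the series $S_i''$ contributes zero to
$d_\alpha(Y_i,\Delta_i)$.}

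The values of $A_{i_0}$ lie in $\frac1r\ZZ$ for some $r$. Choose $\eta>0$ such
that the interval $(\alpha,\alpha+\eta)$ does not meet $\frac1r\ZZ$. The same
then holds for its integer translates.

We first note that for $i\geq i_0$ and $k\geq1$, the interval
$(\alpha-k,\alpha-k+\eta)$ contains neither $0$ nor a value of $A_i$. Indeed,
suppose that it contains $A_i(w)$. Then $A_{i_0}(w)<\alpha-k+\eta$, hence
$A_{i_0}(w)\leq\alpha-k$. Some step after $i_0$ would then cross $\alpha-k$.

Consider a term of $S_i''$ with $V_I\neq\emptyset$, and choose
$j_0\in I\cap J_0$. We have
$$\prod_{j\in I}\frac{q^{a_{ij}}-q}{1-q^{a_{ij}}}
=\sum_{m\in\ZZ_{\geq1}^I}\ \sum_{J\subseteq I}(-1)^{|J|}\,
q^{\sum_{j\in I}m_ja_{ij}+\sum_{j\in J}(1-a_{ij})}.$$
For $j_0\notin J$, we match the summand indexed by $(m,J)$ with the one indexed
by $(m,J\cup\{j_0\})$. After multiplication by $q^{\beta(\cV)+p}$, they have
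opposite signs and exponents $y+k-(1-a_{ij_0})$ and $y+k$. Here
$$k=p+|J|+1,\qquad y=\beta(\cV)+\sum_{j\in I}m'_ja_{ij},$$
where $m'_j=m_j-1$ for $j\in J\cup\{j_0\}$ and $m'_j=m_j$ otherwise. The two
summands cancel in $d_\alpha$ unless
$$\alpha-k<y\leq\alpha-k+(1-a_{ij_0}).$$
By Lemma~\ref{values}, $y$ is either $0$ or a value of $A_i$. So this cannot
happen once $i\geq i_0$ and $1-a_{ij}<\eta$ for all $j\in J_0$.

\smallskip
\emph{Step 2. The contribution of $S_i'$ to $d_\alpha(Y_i,\Delta_i)$ differs from
$M_i(\alpha)$ by a bounded amount.}

A term of $S'_i$ is
$$h^{p,p}(V_I)\,q^{\lambda(\cV,I,p)}
\prod_{j\in I}\frac{1-q^{1-a_{ij}}}{1-q^{a_{ij}}}.$$
Here $|I|\leq n$ if the term is nonzero, and both $a_{ij}$ and $1-a_{ij}$ are at
least $\delta$ for $j\in I$. The product therefore expands as $1$ plus a sum of
monomials $\pm q^\gamma$ with $\gamma\geq\delta$. At most
$C=(2+2\alpha/\delta)^n$ of these monomials have $\gamma\leq\alpha$.

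The leading monomials of all the terms contribute exactly $M_i(\alpha)$. The
other monomials contribute only if $\lambda(\cV,I,p)\leq\alpha-\delta$. Their
total contribution is thus at most $C\cdot M_i(\alpha-\delta)$ in absolute value,
which is bounded by $(*)_{\alpha-\delta}$.

\smallskip
\emph{Step 3. Conclusion.}

By Steps 1 and 2, the sequence $d_\alpha(Y_i,\Delta_i)-M_i(\alpha)$ is bounded.
By Proposition~\ref{crossing}, $d_\alpha(Y_i,\Delta_i)$ is nonincreasing for
$i\geq i_0$. Hence $M_i(\alpha)$ is bounded above. Since $M_i(\alpha)\geq0$, the
integers $d_\alpha(Y_i,\Delta_i)$ are bounded below, so they are eventually
constant. By Proposition~\ref{crossing} again, only finitely many steps cross
$\alpha$. This proves $(*)_\alpha$, and hence (i).

Each sector $\cV$ contributes $1$ to $M_i(n)$, through the triple
$(\cV,\emptyset,0)$. The number of sectors of $\cY_i$ is therefore at most some
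$M$ independent of $i$. Let $g$ be an element of order $m$ in the stabilizer of a
point of $\cY_i$. The stabilizer acts faithfully on the tangent space, so the
$\varphi(m)$ generators of $\langle g\rangle$ act by distinct diagonal matrices.
At most $n!$ of them have the same multiset of eigenvalues, and this multiset is
constant on a sector. Therefore $\varphi(m)\leq n!\,M$.

It follows that all these orders $m$ divide a fixed integer $R$. A Weil divisor
$D$ on $Y_i$ defines a line bundle on $\cY_i$. All stabilizers act trivially on
the fibers of its $R$th power, which thus descends to $Y_i$. This proves (ii).
\end{proof}

The coefficients of orbifold pairs can of course decrease forever. The next lemma
shows that this is impossible for the coefficients of contracted divisors. Its
proof is an adaptation of Shokurov's argument with lengths of extremal rays (see
\cite[Section~3]{Bi}).

\begin{lemma}\label{coefficients}
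Fix $n$, $R$ and $\bar b\in[0,1)^s$. There is $\epsilon>0$ with the following
property. Let $(Y,\Delta=\sum_{j=1}^sb_jE_j)$ be an $n$-dimensional orbifold pair
on which $RD$ is Cartier for every Weil divisor $D$. Let $\pi:Y\to X$ be a
birational morphism to a normal projective variety, with $K_Y+\Delta$ numerically
trivial over $X$. If $F=\sum_j(b_j-\bar b_j)E_j$ is effective and
$\pi$-exceptional, with coefficients less than $\epsilon$, then $F=0$.
\end{lemma}

\begin{proof}
Write $\bar b=\sum_lt_lb^{(l)}$, with $t_l>0$, $\sum_lt_l=1$, and with rational
points $b^{(l)}\in[0,1)^s$. Let $R'$ be $R$ times a common denominator of the
$b^{(l)}$. Consider the numbers $\sum_lt_lx_l$, with $x_l\in\frac1{R'}\ZZ$ and
$x_l\geq-2n$. Only finitely many lie below any given bound, so there is a
smallest positive one, say $\gamma$. Fix $T>2n/\gamma$, and choose $\epsilon$
such that $\bar b_j+(T+1)\epsilon<1$ for all $j$.

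Suppose that $F\neq0$. By the Negativity Lemma \cite[Lemma~3.39]{KM}, $F$ is not
nef over $X$. It is therefore negative on an extremal ray of
$\overline{NE}(Y/X)$. The coefficients of $\Delta+TF$ lie in $[0,1)$, and
$K_Y+\Delta+TF$ is negative on this ray. By the Cone Theorem the ray is spanned by
a curve. Let $\Gamma$ be a curve in the ray of minimal degree with respect to an
ample divisor.

By \cite{Ka1}, a negative extremal ray of an $n$-dimensional klt pair contains a
curve on which the log canonical divisor has degree at least $-2n$. The minimality
of $\Gamma$ gives
\begin{equation}\label{length}
\Bigl(K_Y+\sum_jb'_jE_j\Bigr)\cdot\Gamma\geq-2n
\end{equation}
for every rational $b'\in[0,1)^s$, and hence for every $b'\in[0,1)^s$.

Since $(K_Y+\Delta)\cdot\Gamma=0$, applying (\ref{length}) to $\Delta+TF$ gives
$0<-F\cdot\Gamma\leq2n/T<\gamma$. On the other hand,
$$-F\cdot\Gamma=(K_Y+\Delta-F)\cdot\Gamma
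=\sum_lt_l\Bigl(K_Y+\sum_jb^{(l)}_jE_j\Bigr)\cdot\Gamma.$$
The intersection numbers on the right lie in $\frac1{R'}\ZZ$, and they are at
least $-2n$ by (\ref{length}). This contradicts the definition of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the sequence does not stabilize. After passing to a subsequence, we
may assume that all the inequalities are strict and that all the pairs are of
orbifold type. Choose $\pi_i:(Y_i,\Delta_i)\to(X_i,B_i)$ as in
Definition~\ref{def_orb}. The pairs $(Y_i,\Delta_i)$ form a strictly decreasing
sequence. By Proposition~\ref{finite} and the beginning of its proof, we may pass
to a further subsequence and assume the following:
\begin{itemize}
\item $\Delta_i=\sum_{j=1}^s(1-a_{ij})E_j$, and $a_{ij}$ is nondecreasing in $i$,
with limit $\bar a_j$;
\item $RD$ is Cartier for every Weil divisor $D$ on every $Y_i$;
\item each $E_j$ is $\pi_i$-exceptional either for all $i$ or for no $i$.
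\end{itemize}

If $E_j$ is not exceptional, then $a_{ij}\in\frac1N\ZZ$, so $a_{ij}=\bar a_j$ for
$i\gg0$. For $i\gg0$, Lemma~\ref{coefficients} thus applies to $\pi_i$, with
$\bar b_j=1-\bar a_j$. It shows that $a_{ij}=\bar a_j$ for every $j$. After
dropping finitely many terms, the coefficients are independent of $i$. In
particular there is $r$ such that $r(K_{Y_i}+\Delta_i)$ is Cartier for all $i$.

The series $S_i=S(Y_i,\Delta_i)$ now lie in $\ZZ[[q^{1/r}]]$. Since the $i$th step
is strict, it crosses an element of $\frac1r\ZZ$. Let $\alpha_i$ be the smallest
one. By Corollary~\ref{first}, the series $S_i-S_{i+1}$ is nonzero, and its first
exponent is $\alpha_i$.

Put $P=\prod_{j=1}^s(1-q^{\bar a_j})$. By Proposition~\ref{formula}, each $PS_i$
is a finite sum of monomials with exponents at most $2n+s$. The first exponent of
$P\cdot(S_i-S_{i+1})$ is again $\alpha_i$, so $0<\alpha_i\leq2n+s$. The numbers
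$\alpha_i$ therefore lie in a finite set, and one of them is crossed by infinitely
many steps. This contradicts Proposition~\ref{finite}(i).
\end{proof}

Flips, flops and divisorial contractions introduce no new coefficients in the
boundary. Hence Corollary~\ref{cor_main} is a special case of the theorem.

\section{Difficulties along the Minimal Model Program}

We now return to arbitrary klt singularities. Let $f:X\to Z$ be a flipping or
divisorial contraction for $(X,B)$, and let $(X^+,B^+)$ be the resulting pair. By
\cite[Lemma~3.38]{KM} we have $(X,B)\geq(X^+,B^+)$, and
\begin{equation}\label{strict}
A_{X,B}(w)<A_{X^+,B^+}(w)
\end{equation}
whenever the center of $w$ on $X$ lies in the exceptional locus of $f$.

We use the following consequence of semicontinuity (\cite[Corollary~1.4]{La}; see
also \cite{Li}): the minimal log discrepancy of an $n$-dimensional klt germ at a
closed point is at most $n$. Applied on a cyclic cover, it produces a log
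discrepancy whose denominator does not depend on the Cartier index.

\begin{lemma}\label{integral}
Let $(X,B)$ be a pair with $NB$ integral, and let $x\in X$ be a closed point. There
is a valuation $w$ with center $x$ such that
$A_{X,B}(w)\in\frac1N\ZZ\cap(0,n]$.
\end{lemma}

\begin{proof}
Over a neighbourhood of $x$, let $\sigma:\widetilde X\to X$ be the index one cover
of the Weil divisor $N(K_X+B)$ \cite[Definition~5.19]{KM}. It is \'etale in
codimension one. Thus $K_{\widetilde X}+\widetilde B=\sigma^*(K_X+B)$ defines a klt
germ with $\widetilde B\geq0$, and $N(K_{\widetilde X}+\widetilde B)$ is Cartier.

Let $\widetilde E$ be a divisor computing the minimal log discrepancy at a point
over $x$. Its log discrepancy lies in $\frac1N\ZZ\cap(0,n]$. The restriction $w$ of
$\ord_{\widetilde E}$ to $\CC(X)$ is a valuation with center $x$. It has the same
log discrepancy, by the proof of \cite[Proposition~5.20]{KM}.
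\end{proof}

\begin{proof}[Proof of Theorem~\ref{lex0}]
We have seen that crepant pairs have the same series $S$. For a flip or a
divisorial contraction, apply Lemma~\ref{integral} at a closed point of the
exceptional locus. By (\ref{strict}), the step crosses an element of
$\frac1N\ZZ\cap(0,n]$. The assertion follows from Corollary~\ref{first}, with
$r=N$.
\end{proof}

We end with two criteria for termination. The second one weakens the hypothesis of
Corollary~\ref{cor_main}: the orbifold pairs need not map to the varieties in the
sequence.

\begin{corollary}
Let $(X_i,B_i)$ be a sequence of flips, flops and divisorial contractions of
$n$-dimensional pairs, with $NB_0$ integral. It contains only finitely many flips
and divisorial contractions in each of the following cases.
\begin{enumerate}
\item[(i)] The numbers $d_{k/N}(X_i,B_i)$, for $1\leq k\leq nN$, are bounded below.
This condition is also necessary.
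\item[(ii)] Infinitely many of the $(X_i,B_i)$ are crepant to orbifold pairs.
\end{enumerate}
\end{corollary}

\begin{proof}
The lexicographic order on $\NN^{nN}$ is a well-order, so Theorem~\ref{lex0} gives
the sufficiency in (i). If all but finitely many steps are flops, then the
difficulties are eventually constant, which gives the necessity.

For (ii), the proof of Theorem~\ref{lex0} shows that every flip and every divisorial
contraction crosses an element of the finite set $\frac1N\ZZ\cap(0,n]$. By
Proposition~\ref{finite}(i), applied to the given orbifold pairs, each element of
this set is crossed only finitely many times.
\end{proof}

\begin{thebibliography}{EMY}

\bibitem[AHK]{AHK} V.~Alexeev, C.~Hacon and Y.~Kawamata, Termination of (many)
4-dimensional log flips, Invent. Math. \textbf{168} (2007), 433--448.

\bibitem[Ba]{Ba} V.~Batyrev, Non-Archimedean integrals and stringy Euler numbers of
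log-terminal pairs, J. Eur. Math. Soc. \textbf{1} (1999), 5--33.

\bibitem[BG]{BG} V.~Batyrev and G.~Gagliardi, On the algebraic stringy Euler number,
Proc. Amer. Math. Soc. \textbf{146} (2018), 29--41.

\bibitem[Bi]{Bi} C.~Birkar, On existence of log minimal models II, J. Reine Angew.
Math. \textbf{658} (2011), 99--113.

\bibitem[Bo]{Bo} A.~Borisov, Minimal discrepancies of toric singularities,
Manuscripta Math. \textbf{92} (1997), 33--45.

\bibitem[EMY]{EMY} L.~Ein, M.~Musta\c{t}\v{a} and T.~Yasuda, Jet schemes, log
discrepancies and inversion of adjunction, Invent. Math. \textbf{153} (2003),
519--535.

\bibitem[GNS]{GNS} Y.~Gongyo, Y.~Nakamura and K.~Shibata, Lower semi-continuity of
minimal log discrepancies implies precise inversion of adjunction for dlt pairs,
arXiv:2612.20564.

\bibitem[HQZ]{HQZ} J.~Han, L.~Qi and Z.~Zhuang, Boundedness in general type MMP,
preprint, 2025.

\bibitem[Ha]{Ha} K.~Hashizume, Full termination of MMP for klt pairs with big
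boundaries, arXiv:2609.33679.

\bibitem[Ji]{Ji} Y.~Ji, Termination in codimension three for flips of terminal
varieties with difficulty zero, arXiv:2612.32228.

\bibitem[Ka1]{Ka1} Y.~Kawamata, On the length of an extremal rational curve, Invent.
Math. \textbf{105} (1991), 609--611.

\bibitem[Ka2]{Ka2} Y.~Kawamata, $D$-equivalence and $K$-equivalence, J. Differential
Geom. \textbf{61} (2002), 147--171.

\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[La]{La} A.~Landi, Minimal log discrepancies are lower semicontinuous and
bounded, arXiv:2611.30971.

\bibitem[Li]{Li} J.~Liu, Lower semicontinuity of minimal log discrepancies,
preprint, 2026.

\bibitem[Na]{Na} Y.~Nakamura, On semi-continuity problems for minimal log
discrepancies, J. Reine Angew. Math. \textbf{711} (2016), 167--187.

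\bibitem[NS]{NS} Y.~Nakamura and K.~Shibata, Inversion of adjunction for quotient
singularities, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[OAI]{OAI} OpenAI, Termination of generalized log canonical flips on compact
K\"ahler fourfolds, preprint, 2026.

\bibitem[Sh1]{Sh1} V.~V.~Shokurov, The nonvanishing theorem, Izv. Akad. Nauk SSSR
Ser. Mat. \textbf{49} (1985), 635--651.

\bibitem[Sh2]{Sh2} V.~V.~Shokurov, Letters of a bi-rationalist V. Minimal log
discrepancies and termination of log flips, Proc. Steklov Inst. Math. \textbf{246}
(2004), 315--336.

\bibitem[Ta]{Ta} N.~Takahashi, Descending chain condition for stringy invariants,
RIMS K\^oky\^uroku Bessatsu \textbf{B24} (2011).

\bibitem[Vi]{Vi} A.~Vistoli, Intersection theory on algebraic stacks and on their
moduli spaces, Invent. Math. \textbf{97} (1989), 613--670.

\bibitem[Wa]{Wa} C.-L.~Wang, On the topology of birational minimal models,
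J. Differential Geom. \textbf{50} (1998), 129--146.

\bibitem[Ya]{Ya} T.~Yasuda, Motivic integration over Deligne--Mumford stacks, Adv.
Math. \textbf{207} (2006), 707--761.

\end{thebibliography}

\end{document}
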